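\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[American options with degenerate coefficients]{Probabilistic solution of American options with degenerate and rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The price of an American option is shown to be the unique continuous solution, in the sense of distributions, of its variational inequality, without any ellipticity or hypoellipticity. It suffices that the coefficients be locally Lipschitz or, more generally, that $\Phi(|\nabla\sigma|^2+|\nabla b|)$ be locally integrable, where $\Phi$ grows faster than any power and $\int^\infty s^{-2}\log\Phi(s)\,ds=\infty$. This integral condition is also necessary. The proof rests on an It\^o formula for continuous weak supersolutions.
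\end{abstract}

\section{Introduction}

The price of an American option on a diffusion $dX=b\,dt+\sigma\,dW$ is rarely twice differentiable. Its variational inequality must therefore be read in a weak sense, and the It\^o formula, which ought to identify a solution with the price, cannot be used as it stands. For uniformly elliptic generators one overcomes this with Sobolev estimates (cf.\ \cite{BL}). \"Ust\"unel \cite{U} reads the inequality in the sense of distributions and uses the Malliavin calculus instead. He assumes smooth bounded coefficients, a hypoelliptic generator and a nondegenerate diffusion. He proves that a bounded continuous solution (of finite variation in time, if the coefficients depend on time) is the price, and that the price is a solution on the set where the transition density is positive. For related results cf.\ \cite{DPP,Pes}, and \cite{LZ} in dimension one.

For regular coefficients there are other ways to avoid nondegeneracy. The price is the unique viscosity solution (cf.\ \cite{EK}), and Ishii \cite{I} identifies the continuous viscosity and distribution solutions of linear inequalities when $a=\sigma\sigma^*\in C^{1,1}$, $b$ is Lipschitz and $a^{1/2}\in C^1$. Stochastic flows give existence and uniqueness among the functions with $\sigma^*\nabla u\in L^2$ when $\sigma\in C^3_b$ and $b\in C^2_b$ (cf.\ \cite{BCEF,MX}). For degenerate linear equations with Sobolev coefficients, the results of \cite{LBL,T} ask for bounds on divergences, and for Sobolev regularity either of $\nabla a$ or of the drift which remains when the operator is put in divergence form. All these hypotheses concern more than the first derivatives of $\sigma$ or their size, and none of them follows from It\^o's Lipschitz condition.

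In this note we determine how much integrability of the first derivatives is needed. We use two tools. The first is a commutator lemma in the manner of DiPerna and Lions \cite{DL} (cf.\ \cite{LBL,PS,T} for second order versions), arranged so that the second derivatives of $\sigma$ cancel. The second is an estimate which prevents the flow from concentrating the Lebesgue measure. It replaces the Malliavin nondegeneracy: we average over the starting point, an idea taken from the flow method of \cite{BM,BCEF}. Estimates of this kind are known under exponential integrability conditions (cf.\ \cite{FLT,Z}) and, for $\sigma=0$, under a subexponential one (cf.\ \cite{ANS}).

We can now describe the results. Call a \emph{gauge} a continuous, strictly increasing $\Phi:[0,\infty)\to[1,\infty)$ with $\Phi(0)=1$ which grows faster than every power. Consider the nonexplosive models for which $\Phi(|\nabla\sigma|^2+|\nabla b|)$ is locally integrable. \emph{The price is the unique solution of the variational inequality, for all these models and all continuous payoffs of suitable growth, if and only if}
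\begin{equation}\label{osgood}
\int_1^\infty\frac{\log\Phi(s)}{s^2}\,ds=\infty .
\end{equation}
Theorems \ref{uniq} and \ref{exist} give the sufficiency and Theorem \ref{sharp} the necessity. The matrix $\sigma$ may degenerate in any way, the coefficients are only measurable in time, and the inequality holds on the whole domain. Whenever the generator acts on all continuous functions, as it does in \cite{U}, nothing beyond continuity and growth is asked of a solution (Theorem \ref{grad}). As far as we know the result is new already for Lipschitz coefficients. Condition (\ref{osgood}) holds for $e^s$ and $\exp(s/\log(e+s))$, and fails for $\exp(s/\log^2(e+s))$. For ordinary differential equations it appears in \cite{ANS}, in an equivalent form, as a sufficient condition for uniqueness of the trajectories. In our counterexamples the trajectories are unique, and it is the variational inequality which fails to determine the price.

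\section{Preliminaries and notation}

Let $\calO\subset\R^d$ be open and $Q=(0,T)\times\calO$. The vector fields $b,\sigma_1,\dots,\sigma_{d'}$ and the interest rate $r$ are Borel on $[0,T]\times\calO$, continuous in $x$, and bounded on $[0,T]\times K$ for every compact $K\subset\calO$. The rate $r$ is bounded from below. The operators $\nabla$ and $\dv$ act on $x$, the index $k$ is summed, and $C$ denotes various constants. We write
\[
a=\sigma_k\otimes\sigma_k,\qquad A=\tfrac12a:\nabla^2+b\cdot\nabla,\qquad L=\partial_t+A,\qquad\Lambda=|\nabla\sigma|^2+|\nabla b| .
\]
We make two hypotheses.
\begin{itemize}
\item[(H$_\Phi$)] $\sigma$ and $b$ are weakly differentiable in $x$, and for every compact $K\subset\calO$ there is $c>0$ with $\int_0^T\!\int_K\Phi(c\Lambda)\,dx\,dt<\infty$.
\item[(N)] There is $U\in C^2(\calO)$, $U\ge1$, with compact sublevel sets, such that $AU\le CU$.
\end{itemize}
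Until Section \ref{sec-sharp} the gauge $\Phi$ satisfies (\ref{osgood}). Hypothesis (N) is Khasminskii's test of nonexplosion. Let $C_U$ be the set of continuous $w$ on $[0,T]\times\calO$ such that, for each $\eps>0$, $|w|\le\eps U+C_\eps$ for some constant $C_\eps$. The payoff $f$ belongs to $C_U$. On $\R^d$, for coefficients of linear growth, one can take any power of $1+|x|^2$ as $U$, so all continuous payoffs of polynomial growth are allowed.

Let $W$ be a $d'$-dimensional Brownian motion for a filtration satisfying the usual conditions, and $\calZ_{t,T}$ the set of stopping times with values in $[t,T]$. We shall see that $dX_s=b(s,X_s)ds+\sigma_k(s,X_s)dW^k_s$, $X_t=x$, has a unique solution $X=X^{t,x}$. The price is
\[
V(t,x)=\sup_{\tau\in\calZ_{t,T}}E[l_\tau f(\tau,X_\tau)],\qquad l_s=\exp\Big(-\int_t^sr(v,X_v)\,dv\Big).
\]

\medskip
We first give a meaning to $Au$ for continuous $u$. Put $\theta_k=\dv\sigma_k$ and define the distribution $Du=\sigma^*\nabla u$ by $D_ku=\dv(u\sigma_k)-\theta_ku$. The field $Z=(\sigma_k\cdot\nabla)\sigma_k-\theta_k\sigma_k$ satisfies
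\[
\dv Z=q:=\tr(\nabla\sigma_k\nabla\sigma_k)-\theta_k\theta_k\in L^1_\loc .
\]
Indeed, for smooth $\sigma$ the second derivatives cancel, and the general case follows by mollification. If $u$ is $C^2$ in $x$, then $a:\nabla^2u+2\theta\cdot Du=\dv(\sigma_kD_ku)-Z\cdot\nabla u$. Hence, for $\varphi\in C_c^\infty(Q)$,
\begin{equation}\label{defA}
\langle Au,\varphi\rangle=\int u\big(\tfrac12P\varphi-\dv(b\varphi)\big)-\langle\theta\cdot Du,\varphi\rangle ,
\end{equation}
where
\[
P\varphi=a:\nabla^2\varphi+2\big((\sigma_k\cdot\nabla)\sigma_k\big)\cdot\nabla\varphi+q\varphi\in L^1 .
\]
Only the last term of (\ref{defA}) is problematic for a general continuous $u$.

\begin{definition}
A function $u\in C(Q)$ is \emph{admissible} if at least one of the following holds:
\begin{itemize}
\item[(a)] $Du\in L^2_\loc(Q)$;
\item[(b)] $\sum_{i,j}\partial_{ij}a_{ij}$ is a Radon measure on $Q$.
\end{itemize}
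In case (a), $\theta\cdot Du$ is an ordinary product. In case (b), $\nu=\dv(\theta_k\sigma_k)$ is a Radon measure, since $\sum\partial_{ij}a_{ij}=2\nu+q$, and we put $\theta\cdot Du=\dv(u\theta_k\sigma_k)-u\nu$. In both cases $Au$ is defined by (\ref{defA}).
\end{definition}

The two definitions agree when both apply (Remark \ref{agree}). Condition (b) does not involve $u$. It says exactly that the formal adjoint $A^*$ maps test functions to measures, and then (\ref{defA}) is the usual definition $\langle Au,\varphi\rangle=\int u\,d(A^*\varphi)$.

\begin{definition}
A \emph{supersolution} is an admissible $u$ for which the distribution $\mu=ru-Lu$ is positive, hence a Radon measure on $Q$. A \emph{solution of the variational inequality} is a supersolution $u\in C_U$ such that
\begin{equation}\label{VI}
u\ge f,\qquad(u-f)\,\mu=0,\qquad u(T,\cdot)=f(T,\cdot).
\end{equation}
\end{definition}

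\medskip
We turn to the diffusion. Let $\psi=\log\Phi$ and $g(v)=1+\psi^{-1}(2v^+)$ for $v\in\R$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int_1^\infty\frac{\psi(s)}{s^2}\,ds=\int_0^\infty\frac{dv}{\max(1,\psi^{-1}(v))},
\end{equation}
so (\ref{osgood}) means that $\int^\infty dv/g(v)=\infty$. If $\psi(s)\le2v$ then $s\le g(v)$. Otherwise $s^p\le C_p\Phi(s)^{1/2}\le C_pe^{-v}\Phi(s)$.

We say that the data are \emph{compactly supported} if they are defined on $[0,T]\times\R^d$ and vanish for $x$ outside a compact subset of an open ball $B$. For such data, (H$_\Phi$) and the last observation give
\begin{equation}\label{split}
\Lambda^p\le C_p\big(g(v)^p+e^{-v}\Theta\big)\quad\text{for all }v\in\R,\ p\ge1,
\end{equation}
with $\Theta=1_B\Phi(c\Lambda)\in L^1([0,T]\times\R^d)$.

\begin{lemma}\label{lem-G}
Let $\hat g:\R\to[1,\infty)$ be continuous and nondecreasing, with $\int^\infty dv/\hat g(v)=\infty$. There is an increasing $G$, with $G(0)=0$ and $G(+\infty)=+\infty$, having the following property. If $d\ell=\alpha\,ds+\beta\cdot dW$ on $[0,T]$ and $|\alpha_s|+|\beta_s|^2\le C(\hat g(\ell_s)+\lambda_s)$ with $\lambda\ge0$, then
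\[
E\sup_s|G(\ell_s)-G(\ell_0)|\le C'\Big(1+E\int_0^T\lambda_s\,ds\Big),
\]
where $C'$ depends only on $C$ and $T$.
\end{lemma}
\begin{proof}
Take $G'(v)=\int_v^{v+1}dz/\hat g(z)$. Then $G\in C^2$, $G(+\infty)=+\infty$ and $|G'|,|G''|\le1/\hat g\le1$. The drift of $G(\ell)$ and the density of its quadratic variation are thus at most $C(1+\lambda_s)$. Doob's inequality concludes.
\end{proof}

The next lemma is an Osgood type argument (cf.\ \cite{FZ,ANS}). We set $X^{t,x}_s=x$ and $l_s=1$ for $s\le t$.

\begin{lemma}\label{lem-stab}
Let the data be compactly supported. Let $X$ be a solution starting from $(t,x)$, and $X^n$ a solution with coefficients $\sigma^n,b^n$ starting from $(t_n,x_n)\to(t,x)$. If $\int_0^T(\|\sigma^n-\sigma\|_\infty^2+\|b^n-b\|_\infty^2)\,ds\to0$, then $\sup_s|X^n_s-X_s|\to0$ in probability. In particular pathwise uniqueness holds.
\end{lemma}
\begin{proof}
Let $|y-z|\le R$ and $I(s)=\int\Theta(s,y)\,dy$. Morrey's inequality on the ball $B(y,R)$, and (\ref{split}) with $p=d+1$ and $v=-d\log R$, give for almost every $s$
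\begin{align*}
\frac{|\sigma(s,y)-\sigma(s,z)|^2}{R^2}+\frac{|b(s,y)-b(s,z)|}{R}
&\le C\Big(R^{-d}\int_{B(y,R)}\Lambda^p\Big)^{1/p}\\
&\le C\big(g(-d\log R)+I(s)\big).
\end{align*}
The coefficients of $\xi=X^n-X$ differ from $1_{s\ge t}(b(s,X^n)-b(s,X))$ and $1_{s\ge t}(\sigma(s,X^n)-\sigma(s,X))$ by terms bounded by a deterministic $e_n(s)$, with $\int e_n^2\to0$. Put
\[
\eta_n=|x_n-x|^2+\int_0^Te_n^2\,ds+\frac1n,\qquad R^2=|\xi|^2+\eta_n,\qquad\ell=-\log R^2 .
\]
By the It\^o formula, $\ell$ satisfies the hypothesis of Lemma \ref{lem-G} with $\hat g(v)=g(\frac d2v)$ and $\lambda=I+e_n^2/\eta_n$. The integral of $\lambda$ is bounded in $n$, while $\ell_0\ge-\log(2\eta_n)\to\infty$. Hence $\inf_s\ell_s\to\infty$ in probability.
\end{proof}

The same proof works up to any stopping time. Bounded coefficients which are continuous in $x$ admit weak solutions \cite[Theorem 6.1.7]{SV}. By the Yamada--Watanabe theorem, compactly supported data thus have a unique strong solution.

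In general, choose $\chi_j\in C_c^\infty(\calO)$, $0\le\chi_j\le1$, equal to $1$ near $\{U\le j\}$. The \emph{truncated data} $(\chi_j\sigma,\chi_j^2b,\chi_jr,\chi_jf)$ are compactly supported and satisfy (H$_\Phi$). Their generator is $\chi_j^2A$, so (N) holds uniformly in $j$. The corresponding solutions are consistent up to $\tau_j=\inf\{s\ge t:U(X_s)\ge j\}$. They satisfy $E[U(X_\tau)]\le CU(x)$ for $\tau\in\calZ_{t,T}$, whence $\tau_j\le T$ has probability at most $CU(x)/j$. This constructs $X$. It also shows that, for $w\in C_U$, $\eps>0$ and $\tau\in\calZ_{t,T}$,
\begin{equation}\label{tail}
E\big[l_\tau|w(\tau,X_\tau)|;\ \tau_j\le\tau\big]\le C(\eps+C_\eps/j)\,U(x),
\end{equation}
both for the original and for the $j$-th truncated data.

\begin{lemma}\label{lem-V}
{\rm(i)} In the setting of Lemma \ref{lem-stab}, let $r^n$ be uniformly bounded with $\int_0^T\|r^n-r\|_\infty ds\to0$, and let $f^n\to f$ uniformly. Then the corresponding prices converge locally uniformly to $V$, which is continuous.

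{\rm(ii)} In general $V\in C_U$, and $V$ is the locally uniform limit of the prices for the truncated data.
\end{lemma}
\begin{proof}
(i) $V(t,x)$ is the supremum of $E[l_\tau f(\tau\vee t,X_\tau)]$ over $\calZ_{0,T}$. By Lemma \ref{lem-stab}, the reward processes for the $n$-th data and the starting point $(t_n,x_n)$ converge uniformly in probability, and they are bounded. So the $n$-th price at $(t_n,x_n)$ tends to $V(t,x)$. This gives both assertions.

(ii) The rewards coincide before $\tau_j$, so the convergence follows from (\ref{tail}). Moreover $|V|\le C(\eps U+C_\eps)$.
\end{proof}

\begin{lemma}\label{lem-conc}
Let the data be compactly supported, and let $F_n\ge0$ be Borel functions which tend to $0$ in $L^1([0,T]\times B)$. Then, for every $t$,
\[
\int_BE\Big[1\wedge\int_t^TF_n(s,X^{t,x}_s)\,ds\Big]dx\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
Let $G$ be given by Lemma \ref{lem-G} for $\hat g=g$. It is enough to show that, for Borel $F\ge0$ and $M>1$,
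\begin{equation}\label{conc}
\int_BE\Big[1\wedge\int_t^TF(s,X^{t,x}_s)\,ds\Big]dx\le M\|F\|_{L^1([0,T]\times B)}+\frac C{G(\log M)} .
\end{equation}
Extend $\sigma,b$ by zero in time and mollify them in $(t,x)$. By Jensen's inequality, (\ref{split}) with $p=1$ persists, with the same constant and with $\Theta$ replaced by its mollification. For the smooth coefficients, $x\mapsto X_s^{t,x}$ is a diffeomorphism (cf.\ \cite{K}). It is the identity outside $B$, so it maps $B$ onto $B$. Its Jacobian $J_s$ satisfies $J_t=1$ and
\[
d\log J_s=\big(\dv b-\tfrac12\tr(\nabla\sigma_k\nabla\sigma_k)\big)(s,X_s)\,ds+\theta_k(s,X_s)\,dW^k_s .
\]
Use (\ref{split}) with $v=\ell_s:=-\log J_s$. It shows that Lemma \ref{lem-G} applies to $\ell$, with $\lambda_s=J_s\Theta(s,X_s)$. By a change of variables, $\int_B\int_t^T\lambda_s\,ds\,dx\le\|\Theta\|_1$. Hence $\int_BE\sup_sG(\ell_s)\,dx\le C$.

Consequently the set of $(x,\omega)$ where $\inf_sJ_s<1/M$ has measure at most $C/G(\log M)$. Off this set $F(s,X_s)\le MJ_sF(s,X_s)$, and a second change of variables gives (\ref{conc}), with $C$ independent of the mollification.

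For the original coefficients, (\ref{conc}) follows from Lemma \ref{lem-stab} if $F$ is bounded and continuous, and by monotone convergence if $F$ is lower semicontinuous. Finally, an integrable Borel $F\ge0$ has lower semicontinuous majorants with almost the same integral.
\end{proof}

\section{Extension of the It\^o formula}

Until Theorem \ref{ito} we use only that $\sigma,b$ are locally bounded, $\nabla\sigma\in L^2_\loc$ and $\nabla b\in L^1_\loc$. Let $\rho_\eps$ be an even, nonnegative standard mollifier on $\R^d$ supported in $\{|x|\le\eps\}$. A subscript $\eps$ denotes convolution with $\rho_\eps$ in $x$ only. For fixed $(t,x)$ consider the following functions of $y$:
\[
\rho=\rho_\eps(x-y),\qquad\delta\sigma=\sigma(t,y)-\sigma(t,x),\qquad\kappa_k=\delta\sigma_k\cdot\nabla_y\rho ,
\]
and define $\delta b$ in the same way. We use repeatedly the bound on difference quotients: for compact $K\subset Q$ and small $\eps$,
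\begin{equation}\label{dq}
\int_K\eps^{-d}\int_{|y-x|\le\eps}\big(|\delta\sigma/\eps|^2+|\delta b/\eps|\big)\,dy\,dx\,dt\le C .
\end{equation}
For continuous $u$ put
\[
T_\eps(t,x)=\langle D_ku(t,\cdot),\kappa_k\rangle=-\int u\,\dv_y(\sigma_k\kappa_k)\,dy .
\]

\begin{lemma}\label{lem-comm}
Let $u\in C(Q)$ and $\eps\to0$.
\begin{itemize}
\item[(i)] $(Du)_\eps-Du_\eps\to0$ in $L^2_\loc$.
\item[(ii)] If $u$ is admissible, then $Lu_\eps=(Lu)_\eps+T_\eps+(\theta\cdot Du)_\eps-e_\eps$, where $e_\eps\to0$ in $L^1_\loc$.
\item[(iii)] If $Du\in L^2_\loc$, then $T_\eps+(\theta\cdot Du)_\eps\to0$ in $L^1_\loc$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\delta u=u(t,y)-u(t,x)$. It tends to $0$ locally uniformly on $|y-x|\le\eps$.

(i) The $k$-th component of the difference is $-\int\delta u\,\dv_y(\delta\sigma_k\,\rho)\,dy$. Apply (\ref{dq}).

(ii) We have
\begin{align*}
a(y)-a(x)&=\sigma_k(y)\otimes\delta\sigma_k+\delta\sigma_k\otimes\sigma_k(y)-\delta\sigma_k\otimes\delta\sigma_k,\\
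\dv_y(\sigma_k\kappa_k)&=\theta_k\kappa_k+\big((\sigma_k\cdot\nabla)\sigma_k\big)\cdot\nabla_y\rho+(\sigma_k\otimes\delta\sigma_k):\nabla_y^2\rho .
\end{align*}
Therefore
\[
P\rho-a(x):\nabla_y^2\rho=2\dv_y(\sigma_k\kappa_k)+H,\qquad H=q\rho-2\theta_k\kappa_k-(\delta\sigma_k\otimes\delta\sigma_k):\nabla^2_y\rho .
\]
Since $\int P\rho\,dy=0$ (take $u=1$ in (\ref{defA})), we have $\int H\,dy=0$. Thus (\ref{defA}) gives the stated identity with
\[
e_\eps=\int\delta u\,\big(\tfrac12H-\dv_y(\delta b\,\rho)\big)\,dy .
\]
By (\ref{dq}), $\int(|H|+|\dv_y(\delta b\,\rho)|)\,dy$ is bounded in $L^1_\loc$. Hence $e_\eps\to0$.

(iii) Let $h=Du$. As $\int\kappa_k\,dy=-(\theta_k)_\eps$, we have
\[
T_\eps+h\cdot\theta_\eps=\int\big(h_k(t,y)-h_k(t,x)\big)\kappa_k\,dy .
\]
This tends to $0$ in $L^1_\loc$ by the Cauchy--Schwarz inequality, (\ref{dq}) and the continuity of translations in $L^2$. Both $h\cdot\theta_\eps$ and $(\theta\cdot h)_\eps$ tend to $\theta\cdot h$ in $L^1_\loc$.
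\end{proof}

\begin{remark}\label{agree}
If (a) and (b) both hold, then $Du_\eps\to Du$ in $L^2_\loc$ by (i). We can pass to the limit in $\theta\cdot Du_\eps=\dv(u_\eps\theta_k\sigma_k)-u_\eps\nu$, so the two definitions of $\theta\cdot Du$ coincide.
\end{remark}

\begin{lemma}\label{lem-energy}
Let $w\in C(Q)$. Suppose either that $\nabla w,\nabla^2w$ are continuous and $Lw$ is a Radon measure, or that $\partial_tw,\nabla w,\nabla^2w\in L^2_\loc$ and the coefficients are smooth. Then, for $\chi\in C^\infty_c(Q)$,
\[
\|\chi Dw\|_2^2\le C-4\langle Lw,\chi^2w\rangle .
\]
The constant depends only on $\chi$ and on bounds for $\|w\|_\infty$, $\|\sigma\|_\infty$, $\|b\|_\infty$, $\|\nabla\sigma\|_2$, $\|\nabla b\|_1$ on $\supp\chi$.
\end{lemma}
\begin{proof}
In both cases $L(w^2)=2wLw+|Dw|^2$. In the first case $\partial_tw$ is a measure, and $\partial_t(w^2)=2w\,\partial_tw$ follows by mollification in $t$. By (\ref{defA}),
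\begin{align*}
\langle L(w^2),\chi^2\rangle&=\int w^2\big(-\partial_t\chi^2+\tfrac12P\chi^2-\dv(b\chi^2)\big)-2\int\chi^2w\,\theta\cdot Dw\\
&\le C+\tfrac12\|\chi Dw\|_2^2 .\qedhere
\end{align*}
\end{proof}

The following result shows that, for supersolutions, (b) is a particular case of (a).

\begin{theorem}\label{grad}
Assume {\rm(b)}. If $u\in C(Q)$ and $Lu$ is a Radon measure, then $Du\in L^2_\loc(Q)$.
\end{theorem}
\begin{proof}
Let $h=Du$, $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$, and $N(\eps)=\|\chi h_\eps\|_2$. Below $\eps$ is small and the constants do not depend on it.

\emph{Step 1.} Apply Lemma \ref{lem-energy} to $w=u_\eps$, with $Lw$ given by Lemma \ref{lem-comm}(ii). The measures $(Lu)_\eps$, $e_\eps$ and $(u\nu)_\eps$ have locally bounded mass, so they contribute $O(1)$. The rest of $(\theta\cdot Du)_\eps$ contributes a multiple of $\int(u\theta_k\sigma_k)_\eps\cdot\nabla(\chi^2w)$. By (\ref{dq}),
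\[
(u\theta_k\sigma_k)_\eps=(u\theta_k)_\eps\,\sigma_k+O(\eps)\quad\text{in }L^1_\loc ,
\]
and $|\nabla w|\le C/\eps$. That contribution is thus at most $C+C\|\chi Dw\|_2$, and it can be absorbed. With Lemma \ref{lem-comm}(i) we obtain
\begin{equation}\label{step1}
N(\eps)^2\le C+C\int\chi^2|T_\eps| .
\end{equation}
Put
\[
\Xi(t,x)=\eps^{d/2}\big(\|\kappa\|_{L^2(dy)}+\eps\|\nabla_y\kappa\|_{L^2(dy)}\big).
\]
By (\ref{dq}), $\Xi$ is bounded in $L^2_\loc$. From $|T_\eps|\le C\int(|\theta||\kappa|+|\nabla_y\kappa|)\,dy$ we get $\int\chi^2|T_\eps|\le C/\eps$. As $\chi$ is arbitrary, (\ref{step1}) yields
\begin{equation}\label{crude}
\|h_\eps\|_{L^2(K)}\le C_K\,\eps^{-1/2}\quad\text{for every compact }K\subset Q .
\end{equation}

\emph{Step 2.} Let $\eps_j=2^{-j}\eps$. For almost every $t$ we have $h(t,\cdot)\in W^{-1,2}_\loc$, and $\rho_{\eps_j}*\rho_{\eps_j}*\kappa\to\kappa$ in $W^{1,2}(dy)$. Writing this limit as a telescoping sum, we get
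\[
T_\eps=\int h_\eps\cdot(\rho_\eps*\kappa)\,dy+\sum_{j\ge0}\int(h_{\eps_{j+1}}+h_{\eps_j})\cdot\big((\rho_{\eps_{j+1}}-\rho_{\eps_j})*\kappa\big)\,dy .
\]
All the kernels are supported in $|y-x|\le2\eps$, and $\|(\rho_{\eps_{j+1}}-\rho_{\eps_j})*\kappa\|_2\le2\eps_j\|\nabla_y\kappa\|_2$. Hence
\[
|T_\eps(t,x)|\le C\,\Xi(t,x)\sum_{j\ge0}2^{-j}\Big(\eps^{-d}\int_{|y-x|\le2\eps}|h_{\eps_j}(t,y)|^2dy\Big)^{1/2}.
\]
On this range $\chi(t,x)\le\chi(t,y)+C\eps$. By the Cauchy--Schwarz inequality and (\ref{crude}),
\[
\int\chi^2|T_\eps|\le C\sum_{j\ge0}2^{-j}\big(N(\eps_j)+\eps\,\eps_j^{-1/2}\big).
\]
So (\ref{step1}) becomes
\begin{equation}\label{rec}
N(\eps)^2\le C+C\sum_{j\ge0}2^{-j}N(2^{-j}\eps).
\end{equation}

\emph{Step 3.} The number $S=\sup_{j\ge0}2^{-j/2}N(2^{-j}\eps)$ is finite by (\ref{crude}). Inequality (\ref{rec}) at $2^{-i}\eps$ gives $N(2^{-i}\eps)^2\le C+C2^{i/2}S$ for all $i\ge0$. Therefore $S^2\le C+CS$, and $N(\eps)\le S\le C$. It follows that $\chi h\in L^2$.
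\end{proof}

\begin{theorem}\label{ito}
Assume {\rm(H$_\Phi$)}, {\rm(\ref{osgood})} and {\rm(N)}. Let $u$ be a supersolution and $\mu=ru-Lu$. Then $Du\in L^2_\loc(Q)$. For every $t\in(0,T)$ and almost every $x\in\calO$, the process $X=X^{t,x}$ satisfies
\begin{equation}\label{itof}
l_su(s,X_s)=u(t,x)+\int_t^sl_v\,Du(v,X_v)\cdot dW_v-\Gamma_s,\qquad t\le s<T .
\end{equation}
Here $\Gamma$ is continuous and nondecreasing, $\Gamma_t=0$, and $\Gamma$ is constant on every interval during which $(s,X_s)\notin\supp\mu$.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{grad}. By Lemma \ref{lem-comm}, $Lu_\eps-ru_\eps+\mu_\eps\to0$ in $L^1_\loc$ and $Du_\eps\to Du$ in $L^2_\loc$. For fixed $\eps$, mollify $u_\eps$ and $\mu_\eps$ in time. The $x$-derivatives of $u_\eps$ are continuous, so the commutator of this operation with $A-r$ tends to $0$ in $L^1_\loc$. A diagonal choice gives smooth functions $u^n$ and $\mu^n\ge0$, defined on any given compact subset of $Q$ for large $n$, such that
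\begin{itemize}
\item $u^n\to u$ locally uniformly, and $Du^n\to Du$ in $L^2_\loc$;
\item $e^n:=Lu^n-ru^n+\mu^n\to0$ in $L^1_\loc$;
\item $\mu^n$ vanishes at distance greater than $1/n$ from $\supp\mu$.
\end{itemize}
Fix $T'\in(t,T)$, $j$, and $K=[t,T']\times\{U\le j\}$. For $U(x)<j$ and $s\le T'\wedge\tau_j$, the classical It\^o formula reads
\begin{align*}
l_su^n(s,X_s)={}&u^n(t,x)+\int_t^sl_vDu^n(v,X_v)\cdot dW_v\\
&+\int_t^sl_ve^n(v,X_v)\,dv-\int_t^sl_v\mu^n(v,X_v)\,dv .
\end{align*}
Apply Lemma \ref{lem-conc} to the truncated data, with
\[
F_n=1_K\big(|e^n|+|Du^n-Du|^2\big).
\]
Along a subsequence, for almost every $x$, $\int_t^{T'\wedge\tau_j}F_n(v,X_v)\,dv\to0$ in probability. For such $x$ the stochastic integral in (\ref{itof}) is well defined up to $T'\wedge\tau_j$, and all terms above except the last converge uniformly in probability. Hence the last one converges too. Its limit $-\Gamma$ has the stated properties, because $\mu^n\ge0$ and by the condition on the support of $\mu^n$. It remains to let $T'\uparrow T$ and $j\to\infty$ along sequences.
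\end{proof}

\begin{remark}
If the law of $X_s^{t,x}$ is absolutely continuous for all $s>t$, as in \cite{U}, the Markov property gives (\ref{itof}) between any two times $t<s_1<s_2<T$ for this particular $x$.
\end{remark}

\section{Uniqueness of the solution of the variational inequality}

\begin{theorem}\label{uniq}
Assume {\rm(H$_\Phi$)}, {\rm(\ref{osgood})} and {\rm(N)}, and let $f\in C_U$. If $u$ is a solution of the variational inequality, then for every $(t,x)\in[0,T]\times\calO$,
\[
u(t,x)=\sup_{\tau\in\calZ_{t,T}}E\Big[f(\tau,X^{t,x}_\tau)\exp\Big(-\int_t^\tau r(s,X^{t,x}_s)\,ds\Big)\Big].
\]
\end{theorem}
\begin{proof}
Take $t\in(0,T)$ and $x$ for which (\ref{itof}) holds. Put $Y_s=l_su(s,X_s)$, and let $\tau\in\calZ_{t,T}$, $j>U(x)$ and $T'\in(t,T)$. Up to $\tau_j\wedge T'$ the process $Y$ is bounded. The stochastic integral in (\ref{itof}) is therefore bounded from below there, so it is a supermartingale, and
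\[
E[Y_{\tau\wedge\tau_j\wedge T'}]\le u(t,x).
\]
Let $T'\uparrow T$, using bounded convergence, and then $j\to\infty$, using (\ref{tail}) for $\tau$ and for $\tau\wedge\tau_j$. We get
\[
u(t,x)\ge E[Y_\tau]\ge E[l_\tau f(\tau,X_\tau)].
\]

For the reverse inequality take $\tau^*=\inf\{s\ge t:u(s,X_s)=f(s,X_s)\}$. By (\ref{VI}), $\tau^*\le T$ and $\supp\mu\subset\{u=f\}$. Hence $\Gamma$ vanishes before $\tau^*$. The stochastic integral stopped at $\tau^*\wedge\tau_j\wedge T'$ is then a bounded martingale, and the same limits give
\[
u(t,x)=E[Y_{\tau^*}]=E[l_{\tau^*}f(\tau^*,X_{\tau^*})].
\]
Thus $u=V$ on a dense set. Both functions are continuous, by Lemma \ref{lem-V}, so they coincide everywhere.
\end{proof}

\section{Existence of the solution}

We use the following classical result (cf.\ \cite[Chapter 3]{BL}, \cite[Chapter 16]{F}). Suppose that $\sigma,b,r,f$ are smooth on $[0,T]\times\R^d$, bounded together with their derivatives, and that $a$ is uniformly elliptic. Then the price satisfies $\partial_tV,\nabla V,\nabla^2V\in L^p_\loc$ for all finite $p$, and $\max(LV-rV,f-V)=0$ almost everywhere.

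\begin{theorem}\label{exist}
Assume {\rm(H$_\Phi$)}, {\rm(\ref{osgood})} and {\rm(N)}, and let $f\in C_U$. Then $DV\in L^2_\loc(Q)$, and $V$ is a solution of the variational inequality on the whole of $Q$.
\end{theorem}
\begin{proof}
Theorem \ref{uniq} holds for any filtration. It therefore suffices to prove the result after enlarging the filtration by an independent $d$-dimensional Brownian motion, since the solution so obtained must equal the original price. We regard $\sigma$ as having $d$ further columns equal to zero.

Take the $n$-th truncated data, mollify them in $(t,x)$, and replace the zero columns by $\delta I$ with $\delta>0$. (For the mollification, $f$ is extended continuously in time and the other data by zero.) Call the result $(\sigma^n,b^n,r^n,f^n)$, with operators $L^n,D^n,P^n$ and price $V^n$. By Lemma \ref{lem-V} we can choose $\delta$ and the radius of mollification so small that, as $n\to\infty$,
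\begin{itemize}
\item $V^n\to V$ and $f^n\to f$ locally uniformly;
\item $\sigma^n,b^n,r^n$ are locally uniformly bounded and converge in $L^1_\loc$ to $\sigma,b,r$;
\item $\nabla\sigma^n\to\nabla\sigma$ in $L^2_\loc$ and $\nabla b^n\to\nabla b$ in $L^1_\loc$.
\end{itemize}
The classical result applies to $V^n$. Fix $\chi\in C_c^\infty(Q)$, and let $M$ bound all the $|V^n|$ on $\supp\chi$. Lemma \ref{lem-energy} with $w=V^n-M$ gives
\[
\|\chi D^nV^n\|_2^2\le C+4\int\chi^2(M-V^n)L^nV^n\le C+4\int\chi^2(M-V^n)\,r^nV^n\le C' .
\]
Also $D^n_kV^n=\dv(V^n\sigma^n_k)-\theta^n_kV^n$ tends to $D_kV$ as a distribution. Hence $DV\in L^2_\loc$, and $D^nV^n\to DV$ weakly in $L^2_\loc$.

In (\ref{defA}) we have $P^n\varphi\to P\varphi$ and $\dv(b^n\varphi)\to\dv(b\varphi)$ in $L^1$, and $\theta^n\to\theta$ strongly in $L^2_\loc$. Consequently $r^nV^n-L^nV^n$ tends to $\mu=rV-LV$ as a distribution, and $\mu\ge0$.

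On a compact subset of $Q\cap\{V>f\}$ we have $V^n>f^n$ for large $n$, so $L^nV^n=r^nV^n$ there. Thus $\mu$ vanishes on $\{V>f\}$. The other relations in (\ref{VI}) follow from the definition of $V$, and $V\in C_U$ by Lemma \ref{lem-V}.
\end{proof}

In particular (\ref{itof}) applies to $V$. For almost every starting point it is the Doob--Meyer decomposition of the discounted price, and it identifies the hedging integrand as $l\,\sigma^*\nabla V$.

\begin{corollary}
Under the same hypotheses, a function $u\in C_U$ is a supersolution if and only if $E[l_\tau u(\tau,X^{t,x}_\tau)]\le u(t,x)$ for all $(t,x)$ and all $\tau\in\calZ_{t,T}$.
\end{corollary}
\begin{proof}
By Theorems \ref{uniq} and \ref{exist}, both properties say that $u$ is the price for the payoff $f=u$.
\end{proof}

\section{Optimality of the hypothesis}\label{sec-sharp}

When (\ref{osgood}) fails, the process can be trapped in a Lebesgue null set, which a distributional inequality does not see. For transport equations with a one-sided Lipschitz drift, this source of nonuniqueness is discussed in \cite{LS}.

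\begin{theorem}\label{sharp}
Let $\Phi$ be a gauge for which the integral in {\rm(\ref{osgood})} is finite. There are two time-homogeneous models on $\calO=\R$ with $r=0$, one with $b=0$ and one with $\sigma=0$, having the following properties.
\begin{itemize}
\item[(i)] The coefficients are bounded and continuous, {\rm(H$_\Phi$)}, {\rm(N)} and {\rm(b)} hold, and the stochastic differential equation has a unique strong solution from every point.
\item[(ii)] For some bounded continuous payoff $f\ge0$, the variational inequality has a bounded solution $u$, with $Du\in L^2_\loc$, which differs from the price.
\end{itemize}
\end{theorem}
\begin{proof}
Define $\gamma\ge0$ by $\gamma(y)^2=\psi^{-1}(\frac12\log\frac1y)$ on $(0,1]$ and $\gamma=0$ on $(1,\infty)$. It is nonincreasing. Since $\Phi(\gamma^2)=y^{-1/2}$ on $(0,1]$, the function $\gamma$ belongs to every $L^p$, $p<\infty$. By (\ref{fubini}),
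\begin{equation}\label{conv}
\int_0^{1/2}\frac{dy}{y\,\gamma(y)^2}<\infty .
\end{equation}
The two models are
\[
\sigma(x)=\int_0^{|x|}\gamma,\quad b=0,\qquad\text{and}\qquad\sigma=0,\quad b(x)=-\operatorname{sign}(x)\int_0^{|x|}\gamma^2 .
\]
In both, $\Lambda(x)=\gamma(|x|)^2$, so (H$_\Phi$) holds, and (N) holds with $U=1+x^2$. In the first model $\sigma$ is $\frac12$-H\"older, and the Yamada--Watanabe criterion gives pathwise uniqueness. In the second, $b$ is nonincreasing, which gives uniqueness forward in time. Condition (b) is trivial in the second model. In the first it holds because $a'=2\sigma\sigma'$ has bounded variation: indeed $\sigma(x)\gamma(x)\le\int_0^x\gamma^2$ for $x>0$, and integration by parts gives $\int_0^1\sigma\,d(-\gamma)=\int_0^1\gamma^2$. This proves (i). In both models $X^{t,0}\equiv0$.

We construct an even, absolutely continuous $w$ such that $w(0)=0$, $w$ increases on $[0,1]$, $w$ equals a constant $c_0>0$ for $|x|\ge1$, and
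\begin{equation}\label{Aw}
Dw\in L^2,\qquad Aw=-1_{(-1,1)}\quad\text{in the sense of distributions on }\R .
\end{equation}
In the second model take $w'=1/|b|$ on $(0,1)$. This is integrable by (\ref{conv}), since $|b(y)|\ge y\gamma(y)^2$. Then $Aw=bw'=-1_{(-1,1)}$.

In the first model take $w'(x)=2\int_x^1\sigma(y)^{-2}dy$ on $(0,1)$. Then $c_0=2\int_0^1y\,\sigma(y)^{-2}dy$ is finite by (\ref{conv}), since $\sigma(y)\ge y\gamma(y)$. As $\sigma$ increases on $(0,1)$, we have $\sigma^2|w'|\le2$, and $\sigma(x)^2w'(x)\to0$ as $x\to0$ by dominated convergence. The first fact gives $|Dw|^2\le2|w'|\in L^1$. By the second, $\sigma^2w'$ is absolutely continuous across $0$, with derivative $2\sigma'Dw-2\cdot1_{(-1,1)}$. In dimension one $Z=0$, and (\ref{defA}) reads $Aw=\frac12(\sigma^2w')'-\sigma'Dw$. So (\ref{Aw}) holds.

Now put $\eta=1/(c_0+T)$ and
\[
f(t,x)=w(x)+\eta\,t\,(c_0-w(x)).
\]
Then $Lf=\eta(c_0-w)-(1-\eta t)1_{(-1,1)}\le0$. Hence $u=f$ is a solution of the variational inequality. But for $t<T$,
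\[
V(t,0)=\max_{t\le s\le T}f(s,0)=\eta Tc_0>\eta tc_0=u(t,0).\qedhere
\]
\end{proof}

\begin{remark}
For $\Phi(s)=e^{\sqrt s}$ the first model has $\sigma(x)\sim\frac12|x|\log(1/|x|)$ near $0$. So the conclusion of Theorem \ref{uniq}, which holds for all Lipschitz volatilities, fails for a log-Lipschitz one, in spite of pathwise uniqueness. Theorem \ref{sharp} shows that (\ref{osgood}) is the exact condition among the hypotheses (H$_\Phi$). It does not say that uniqueness fails for every individual model outside this range.
\end{remark}

\end{document}
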